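# Settling PDL with squares, cubes and other one-letter programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $L\subseteq\mathbb N$, let PDL($L$) be propositional dynamic logic with the additional program $\{a^n:n\in L\}$. Harel, Kozen and Tiuryn asked whether PDL($L$) is undecidable when $L$ is the set of squares or the set of cubes. We show that validity is $\Pi^1_1$-complete in both cases, as it is for every polynomial of degree at least two and for the primes. More generally, validity is not recursively enumerable whenever $L$ is infinite and has unbounded gaps.

Nonregularity alone is not the cause: PDL($L$) is decidable when $L$ is the complement of the powers of two. To our knowledge, this is the first decidable nonregular one-letter extension of PDL. The decision procedure applies to the regular parts of a formula the propagation of automaton states that Demri and de Nivelle used for regular grammar logics.

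## 1 Introduction

*Nonregular programs.* The programs of propositional dynamic logic (PDL) are regular expressions, and the logic is decidable [6]. A single context-free program can make it highly undecidable [9], although large classes of context-free programs can be added safely [10, 12]. These positive results give nothing new over one letter, where context-free languages are regular.

*One-letter programs.* Harel, Pnueli and Stavi constructed a primitive recursive $L$ for which PDL($L$) is undecidable [9]. Harel and Paterson proved undecidability for the powers of two [8], and Harel and Singerman for Fibonacci-like sequences [11]. The last two proofs depend on exponential growth. Harel, Kozen and Tiuryn [7, Chapter 9] point out that no undecidability result is known for subexponential growth, and they single out the squares and the cubes. They conjecture undecidability for the cubes. For the squares, they regard a decidability result for a restricted version as evidence that the full logic is decidable.

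*Propagating automaton states.* Demri and de Nivelle [5] eliminate a box over a regular language by introducing a unary predicate for each state of an automaton. Local clauses pass these predicates along the edges of the model, and the final states imply the boxed formula.

For a nonregular $L$, the minimal automaton is the infinite path $0\to1\to2\to\cdots$ with final states $L$. The construction then attaches a set of numbers to each world, and shifts this set at each step. Our results can be read as describing how much information such a set can carry. If $L$ has long gaps, its shape can be read off later without interference from older entries, so it can transport a counter. If the complement of $L$ is thin enough, it can be described by a few parameters that change a bounded number of times along a path.

*Our contribution.* We prove three results.

1. If $L$ is infinite and has elements arbitrarily far from all its other elements, then validity for PDL($L$) is $\Pi^1_1$-hard. This confirms the conjecture for cubes and refutes the expectation for squares. It also covers the primes and the undecidability results of [8, 11].
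2. If $L$ is infinite and has unbounded gaps, then validity is not recursively enumerable. Thus every superlinear growth rate leads to undecidability.
3. If $L$ is the complement of the powers of an integer $k\ge2$, then PDL($L$) is decidable. This is an instance of a general criterion.

*Related work.* The closest results are those of [8, 11]. Copying a configuration by a shift in time is familiar from real-time logics [1], where the shift is constant. Here a new shift is chosen at every step. Our treatment of copying errors uses the budget argument for lossy counter machines due to Mayr [13]. The decision procedure adapts Pratt's elimination of types [16] to an infinite graph. The chain condition behind it is known in model theory as equationality [15]. Lemma 2 is a version with parameters of Dekking's theorem on transductions of automatic sequences [4].

*Structure of the paper.* Section 2 introduces the logics and the conditions on $L$. Section 3 translates counter machines into PDL($L$) and derives the lower bounds. Section 4 gives the decision procedure. Section 5 lists the questions that remain.

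## 2 PDL with One-Letter Programs

We first fix the logic. We then define three properties of sets of numbers, and collect the facts about automatic relations that are needed in Section 4.

### 2.1 Syntax and Semantics

Fix an atomic program $a$ and a set $L\subseteq\mathbb N$. The formulas and programs of PDL($L$) are

$$\phi::=p\mid\neg\phi\mid\phi\wedge\phi\mid\langle\alpha\rangle\phi,\qquad \alpha::=b\mid a^L\mid\phi?\mid\alpha;\alpha\mid\alpha\cup\alpha\mid\alpha^*,$$

where $b$ ranges over the atomic programs, including $a$. Models are Kripke models with a relation $R_b$ for each $b$. We put $R_{a^L}=\bigcup_{n\in L}R_a^n$. The other constructs have their usual meaning, and $[\alpha]$ abbreviates $\neg\langle\alpha\rangle\neg$.

By Kleene's theorem, we may also write programs as finite automata whose letters are atomic programs, tests and $a^L$. A *run* in a model is a finite sequence of pairs $(w_i,s_i)$ of worlds and states in which each step follows a transition $(s_i,e,s_{i+1})$ with $(w_i,w_{i+1})\in R_e$. It is *accepting* if it ends in a final state.

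### 2.2 Gaps and Ladders

Throughout the paper, $S=\mathbb N\setminus L$. In particular, negative integers are not in $S$.

**Definition 1.**

- $L$ *has long gaps* if it is infinite and for every $g$ there is $\ell\in L$ with $L\cap(\ell,\ell+g]=\emptyset$.
- $L$ is *isolating* if it is infinite and for every $g$ there is $\ell$ with $L\cap[\ell-g,\ell+g]=\{\ell\}$.
- A *ladder* of length $n$ is a sequence $(x_1,y_1),\dots,(x_n,y_n)$ in $\mathbb N^2$ such that $y_i-x_i\notin S$ for all $i$, and $y_j-x_i\in S$ for all $i<j$. We say that $L$ *has bounded ladders* if their lengths are bounded.

In the first two conditions $\ell$ can be taken arbitrarily large, because a given $\ell$ serves only finitely many $g$.

**Example 1.** If the differences between consecutive elements of $L$ tend to infinity, then $L$ is isolating. This applies to the range of every polynomial $\mathbb N\to\mathbb N$ of degree at least two.

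The primes are isolating by a classical argument. Choose distinct primes $p_j>g$ for $0<|j|\le g$. By the Chinese remainder theorem and Dirichlet's theorem, infinitely many primes $\ell$ satisfy $\ell\equiv-j\pmod{p_j}$ for all these $j$. For large such $\ell$, all the numbers $\ell+j$ are composite.

**Example 2.** If $S$ consists of powers of $k\ge2$, then there is no ladder of length 4. Such a ladder would have $x_1\ne x_2$, since $y_2-x_1\in S$ and $y_2-x_2\notin S$. Similarly, $y_3\neq y_4$. Then

$$x_2-x_1=(y_3-x_1)-(y_3-x_2)=(y_4-x_1)-(y_4-x_2)$$

would express a nonzero integer as a difference of powers of $k$ in two ways. This is impossible, because the largest power of $k$ dividing the difference is the smaller of the two powers.

For $Y\subseteq\mathbb N$, put

$$H(Y)=\{x\in\mathbb N: y-x\in S\text{ for all }y\in Y\}.$$

We call the sets $H(Y)$ *closed*. The map $H$ turns unions into intersections, and $H(\emptyset)=\mathbb N$.

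**Lemma 1.** *Suppose that all ladders have length at most $r$.*

**(I)** *Every chain of closed sets has at most $r$ strict inclusions.*

**(II)** *Every closed set equals $H(Y)$ for some $Y$ with at most $r$ elements.*

*Proof.* Let $H(Y_0)\subsetneq\dots\subsetneq H(Y_n)$. Choose $x_i\in H(Y_i)\setminus H(Y_{i-1})$, and then $y_i\in Y_{i-1}$ with $y_i-x_i\notin S$. For $i<j$ we have $x_i\in H(Y_{j-1})$, so $y_j-x_i\in S$. These pairs form a ladder, which proves (I).

For (II), start from the empty set and add elements of a given $Y$ as long as some addition makes the value of $H$ smaller. By (I), this stops after at most $r$ steps. ∎

### 2.3 Automatic Relations

Fix $k\ge2$. A relation on $\mathbb N$ is *$k$-automatic* if the base-$k$ representations of its tuples, padded with leading zeros and read in parallel, form a regular language. We usually omit $k$, and we code elements of finite sets by numbers. We use two classical facts.

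- Order and addition are automatic. A relation that is first-order definable from automatic relations is effectively automatic [2].
- Every sentence of monadic second-order logic (MSO) over $\omega$-words is effectively equivalent to a deterministic Muller automaton [3, 14].

A family of $\omega$-words $w_{\bar z}$ over a finite alphabet, indexed by tuples of numbers, is *automatic* if the relation $w_{\bar z}(t)=\gamma$ between $t$ and $\bar z$ is automatic for each letter $\gamma$. The next lemma lets us use MSO along one coordinate of an automatic relation.

**Lemma 2.** *Let $(w_{\bar z})$ be an automatic family, and let $\xi(\bar t)$ be an MSO formula whose free variables are first-order. Then $\{(\bar t,\bar z):w_{\bar z}\models\xi(\bar t)\}$ is effectively automatic.*

*Proof.* By adding $\bar t$ to the parameters and marking these positions in the word, we may assume that $\xi$ is a sentence. Let $\mathcal B$ be a deterministic Muller automaton for it. Acceptance is first-order definable from the relations "$\mathcal B$ is in state $s$ after the first $n$ letters of $w_{\bar z}$". It suffices to show that these are automatic.

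Let $M$ be the finite monoid of maps on the states of $\mathcal B$. Let $\mu(t,n,\bar z)\in M$ be the action of the letter $w_{\bar z}(t)$ if $t<n$, and the identity otherwise. Some deterministic automaton $(P,p_0,\delta)$ with output $o:P\to M$ computes $\mu$, reading the most significant digits first and ignoring leading zeros.

Let $u$ be a word of $j$ digit tuples for $(n,\bar z)$. Define $F_u:P\to M$ by

$$F_u(p)=\prod_v o\big(\delta(p,(v,u))\big),$$

where $v$ ranges in increasing order over the words of $j$ digits. Then $F_\epsilon=o$, and for every digit tuple $e$,

$$F_{eu}(p)=F_u\big(\delta(p,(0,e))\big)\cdots F_u\big(\delta(p,(k-1,e))\big).$$

So a finite automaton with state set $M^P$ computes $F_u$ by reading $u$ backwards. If $u$ represents $(n,\bar z)$, then $n<k^j$, and $F_u(p_0)$ is the action of the first $n$ letters of $w_{\bar z}$. The claim follows because regular languages are closed under reversal. ∎

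## 3 The Translation of Counter Machines

We place the steps of a computation far apart on an $a$-path. One diamond guarantees that the distance $\ell$ between two steps belongs to $L$. Every box asserted near the first step then reaches the corresponding position near the second, since that distance is also $\ell$. The gaps of $L$ keep these boxes from having unwanted effects.

### 3.1 Counter Machines

A *machine* $C$ has $d\ge1$ counters, finitely many states including an initial one, and finitely many transitions $\tau=(s,K,\delta,s')$. Here $K\subseteq\{1,\dots,d\}$ and $\delta\in\{-1,0,1,*\}^d$. For $c,c'\in\mathbb N^d$, write $c\to_\tau c'$ if $c(j)=0$ for all $j\in K$, and $c'(j)=c(j)+\delta(j)$ whenever $\delta(j)\ne *$. Thus $*$ guesses an arbitrary number.

A *lossy computation* is an infinite sequence of steps $c_n\to_{\tau_n}c'_n$ such that $c_{n+1}\le c'_n$ componentwise and $\tau_0\tau_1\cdots$ is a path from the initial state. The vector $c_0$ is arbitrary. The computation is *exact* if $c_{n+1}=c'_n$ for all $n$.

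**Lemma 3.**

**(I)** *The existence of an exact computation is $\Sigma^1_1$-hard.*

**(II)** *From a deterministic two-counter machine $N$, started with zero counters, one can compute a machine $C$ with the following properties. If $N$ halts, then $C$ has an exact computation. If $C$ has a lossy computation, then $N$ halts.*

*Proof.* (I) It is $\Sigma^1_1$-complete whether a primitive recursive tree in $\mathbb N^*$ has an infinite branch [17]. The machine first tests that its counters are zero. It then keeps the code of a node, starting at the root. Repeatedly, it guesses a number, appends it to the node, and blocks unless the result is in the tree.

(II) The machine $C$ has the two counters of $N$ and two more, called *budget* and *waste*. All its transitions preserve the sum of the four counters. In the initial state it tests that all counters except the budget are zero, and starts simulating $N$. Before each instruction it moves one unit from budget to waste. Increments take their unit from the budget, and decrements give theirs to the waste. In the halting state of $N$, it may move a unit from any other counter to the budget, or return to the initial state.

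If $N$ halts, a large enough budget lets $C$ repeat the simulation forever. Conversely, the sum never increases in a lossy computation, so the computation is exact from some point on. After that point it cannot remain in the simulation forever, since the budget decreases. Nor can it remain in the halting state, since the other counters decrease. Hence it visits the initial state and then simulates $N$ exactly until $N$ halts. ∎

### 3.2 The Transformation

We use a propositional variable for each transition $\tau$, a variable $z$ marking the end of a step, and a parity variable $\pi$. The variables $I_j$ and $O_j$ represent in unary the value of counter $j$ before and after a step. We call them *tracks*. For each track $P$, a variable $\hat P$ marks the position just before $P$ begins.

Let $\mathrm{from}(s)$ be the disjunction of the transitions that leave $s$, and put

$$\mathrm{next}(P,P')=(P\to[a]P')\wedge(\neg P\to[a]\neg P').$$

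**Definition 2.** Consider the following clauses, for all transitions $\tau=(s,K,\delta,s')$, counters $j$, tracks $P$, and $\varepsilon\in\{\pi,\neg\pi\}$.

1. Exactly one transition variable holds, and $\neg z\wedge\tau\wedge\varepsilon\to[a](\tau\wedge\varepsilon)$.
2. $z\to P\wedge[a]\neg P$, and $\neg z\wedge P\to[a]P$, and $\neg P\wedge\neg\hat P\to[a]\neg P$.
3. The clauses describing $\tau$:
   - $\tau\wedge\neg z\to\neg I_j$, if $j\in K$;
   - $\tau\to(I_j\leftrightarrow O_j)$, if $\delta(j)=0$;
   - $\tau\wedge\neg z\to\mathrm{next}(O_j,I_j)$, if $\delta(j)=1$;
   - $\tau\wedge\neg z\to\mathrm{next}(I_j,O_j)$, if $\delta(j)=-1$.
4. $z\wedge\tau\wedge\varepsilon\to\langle a^L\rangle(z\wedge\neg\varepsilon\wedge\mathrm{from}(s'))$.
5. $\hat O_j\wedge\varepsilon\to[a^L](\neg\varepsilon\to\neg I_j)$.
6. $O_j\wedge\varepsilon\to[a^L](\neg\varepsilon\to\neg\hat I_j)$.

Let $s_0$ be the initial state and $\chi$ the conjunction of clauses 1–5. Define

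$$T(C)=\bigwedge_P\neg P\ \wedge\ \langle a^L\rangle(z\wedge\mathrm{from}(s_0))\ \wedge\ [a^*]\chi.$$

The formula $T^=(C)$ is defined in the same way from clauses 1–6.

### 3.3 Satisfiability Preservation

The first direction below holds for every $L$. The gaps are needed only to construct a model.

**Theorem 1.** *Let $C$ be a machine.*

**(I)** *If $T(C)$ is satisfiable, then $C$ has a lossy computation. If $T^=(C)$ is satisfiable, then $C$ has an exact computation.*

**(II)** *Suppose that $C$ has an exact computation. If $L$ has long gaps, then $T(C)$ is satisfiable. If $L$ is isolating, then $T^=(C)$ is satisfiable.*

*Proof.* **(I)** Start at a world satisfying $T(C)$. Follow a path witnessing its diamond, and then repeatedly follow paths witnessing clause 4. We obtain an infinite $a$-path, whose positions we identify with $\mathbb N$. It has positions $x_0<x_1<\cdots$ that satisfy $z$, have alternating values of $\pi$, and obey $x_{n+1}-x_n\in L$. The transitions $\tau_n$ true at $x_n$ form a path from $s_0$.

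Let *row $n$* be the longest interval that ends at $x_n$ and contains no other position satisfying $z$. By clause 1, the transition and the value of $\pi$ are constant on a row. Every track $P$ is false at the first position of the row. By clause 2, it holds in the row exactly on an interval $[x_n-|P|_n,x_n]$ for some $|P|_n\ge0$. The position $x_n-|P|_n-1$ belongs to the row and satisfies $\hat P$.

Put $c_n(j)=|I_j|_n$ and $c'_n(j)=|O_j|_n$. Clause 3 gives $c_n\to_{\tau_n}c'_n$.

Let $\ell=x_{n+1}-x_n$. Suppose that $c_{n+1}(j)>c'_n(j)$. Then $t=x_n-c'_n(j)-1$ satisfies $\hat O_j$ in row $n$, and $t+\ell$ satisfies $I_j$ in row $n+1$. This contradicts clause 5, so we have a lossy computation.

Suppose that $c_{n+1}(j)<c'_n(j)$. Then $t=x_n-c_{n+1}(j)-1$ satisfies $O_j$ in row $n$, and $t+\ell$ satisfies $\hat I_j$ in row $n+1$. Clause 6 excludes this, so for $T^=(C)$ the computation is exact.

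**(II)** Let $c_n\to_{\tau_n}c_{n+1}$ be an exact computation. The model is $\mathbb N$, with $R_a$ the successor relation. Choose $\ell_0,\ell_1,\ldots\in L$ successively, and write $x_n=\ell_0+\dots+\ell_n$. We require $\ell_n$ to exceed all entries of $c_n$ and $c_{n+1}$ by at least 2. For $n\ge1$ we also require

$$L\cap(\ell_n,\ell_n+x_{n-1}]=\emptyset,\tag{1}$$

and, if $L$ is isolating,

$$L\cap[\ell_n-x_{n-1},\ell_n)=\emptyset.\tag{2}$$

Row 0 is $[0,x_0]$, and row $n$ is $(x_{n-1},x_n]$. Throughout row $n$ the transition is $\tau_n$, and $\pi$ holds iff $n$ is even. Within this row:

- $z$ holds only at $x_n$;
- $I_j$ holds exactly on $[x_n-c_n(j),x_n]$;
- $O_j$ holds exactly on $[x_n-c_{n+1}(j),x_n]$;
- $\hat P$ holds only at the position just before the interval of $P$.

Clauses 1–4 hold everywhere, and the first two conjuncts of $T(C)$ hold at 0.

For clauses 5 and 6, take positions $t,t'$ with different values of $\pi$ and $t'-t\in L$. Let $t'$ lie in row $n$, so that $n\ge1$ and $t\le x_{n-1}$. Assume that $t'$ satisfies $I_j$ or $\hat I_j$. Then $t''=t'-\ell_n$ lies in row $n-1$ and satisfies $O_j$ or $\hat O_j$, respectively. Moreover,

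$$t'-t=\ell_n+(t''-t),\qquad |t''-t|\le x_{n-1}.$$

By (1), $t''\le t\le x_{n-1}$. So if $t'$ satisfies $I_j$, then $t$ satisfies $O_j$, and hence not $\hat O_j$. This proves clause 5.

If (2) also holds, then $t=t''$. So if $t'$ satisfies $\hat I_j$, then $t$ satisfies $\hat O_j$, and hence not $O_j$. This proves clause 6. ∎

We can now state the lower bounds.

**Theorem 2.**

**(I)** *If $L$ is isolating, then validity for PDL($L$) is $\Pi^1_1$-hard. If $L$ is also recursive, it is $\Pi^1_1$-complete. This applies to the squares, the cubes, the range of every polynomial $\mathbb N\to\mathbb N$ of degree at least two, and the primes.*

**(II)** *If $L$ has long gaps, then validity for PDL($L$) is not recursively enumerable. This applies to every infinite $L$ whose $n$-th element is not $O(n)$.*

*Proof.* For isolating $L$, the formula $T^=(C)$ is satisfiable iff $C$ has an exact computation. Lemma 3(I) gives hardness. For the upper bound, a satisfiable formula has a countable model, obtained by closing one world under witnessing paths for the diamond subformulas. For recursive $L$, correctness of a labelling of a countable model by subformulas is arithmetical. Hence satisfiability is in $\Sigma^1_1$.

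For (II), take $C$ from Lemma 3(II). By Theorem 1, $\neg T(C)$ is valid iff $N$ does not halt. ∎

The formulas used here have one atomic program, no tests, and a single star. The models constructed are deterministic, so the lower bounds also hold for deterministic PDL.

## 4 Decidable Nonregular Extensions

We now decide PDL($L$) when $L$ is automatic and has bounded ladders. Let $r$ bound the length of ladders. We first introduce state predicates for the regular parts of a formula, and use them to isolate $a^L$. We then propagate the states of $a^L$ through an infinite graph, and compute the part of this graph that yields a model.

### 4.1 State Predicates

Given $\phi$, take a variable $v_\psi$ for each subformula $\psi$, including those inside tests, with $v_p=p$. For each subformula $\langle\alpha\rangle\psi$, take an automaton for $\alpha;\psi?$ and replace every test $\theta?$ in it by $v_\theta?$. Let $\mathcal A$ be the disjoint union of these automata, and write $\mathcal A_s$ for $\mathcal A$ started in state $s$. Take a further variable $v_s$ for each state.

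Let $\beta$ be the conjunction of the definitions

$$v_{\neg\psi}\leftrightarrow\neg v_\psi,\qquad v_{\psi\wedge\theta}\leftrightarrow v_\psi\wedge v_\theta,\qquad v_{\langle\alpha\rangle\psi}\leftrightarrow v_s,$$

where $s$ is the initial state for $\langle\alpha\rangle\psi$. Consider the following conditions.

- **(U)** $\beta$; the formula $v_s$ for each final $s$; and $\langle e\rangle v_{s'}\to v_s$ for each transition $(s,e,s')$.
- **(E)** $v_s\to\langle\mathcal A_s\rangle\top$ for each state $s$.

The state clauses of (U) are the propagation clauses of [5], written for the predicates $\neg v_s$.

**Lemma 4.** *$\phi$ is satisfiable iff some model satisfies (U) and (E) everywhere and $v_\phi$ somewhere.*

*Proof.* In a model of $\phi$, interpret $v_\psi$ by $\psi$ and $v_s$ by $\langle\mathcal A_s\rangle\top$. Conversely, (U) implies $\langle\mathcal A_s\rangle\top\to v_s$, by induction on runs. Together with (E), this gives $v_\psi\leftrightarrow\psi$, by induction on $\psi$. ∎

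A *type* is a set of these finitely many variables. We identify it with the conjunction of literals that describes it. For an atomic program $b$, write $A\to_bA'$ if, for every transition $(s,b,s')$, $v_{s'}\in A'$ implies $v_s\in A$.

### 4.2 Two Reductions

The first reduction removes the atomic programs other than $a$, which we call *foreign*. It works for every $L$.

**Lemma 5.** *If satisfiability is decidable for PDL($L$)-formulas without foreign programs, then it is decidable for PDL($L$).*

*Proof.* Let $G$ be a set of pairs $(A,s)$ of a type and a state. Let $\mathrm{exit}_s^G$ say that there is a run from the current world and state $s$ that uses no foreign transition and ends in one of two ways:

- in a final state; or
- in a state $s'$ at a world of type $A'$, such that $A'\to_bA''$ for some foreign transition $(s',b,s'')$ and some $(A'',s'')\in G$.

This is expressible without foreign programs. Let $U_a$ be the conjunction of (U) without the clauses for foreign transitions, and put

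$$\Theta^G=[a^*]\Big(U_a\wedge\bigwedge_s(v_s\to\mathrm{exit}^G_s)\Big).$$

We claim that the following are equivalent.

**(I)** $\phi$ is satisfiable.

**(II)** There is a list of distinct pairs $(A_1,s_1),\dots,(A_n,s_n)$ such that each of the formulas

$$v_\phi\wedge\Theta^{G_n},\qquad A_j\wedge\Theta^{G_n}\wedge\mathrm{exit}_{s_j}^{G_{j-1}}\quad(1\le j\le n)$$

is satisfiable, where $G_j$ consists of the first $j$ pairs.

There are finitely many lists, so the claim proves the lemma.

**(I) → (II).** Take a model as in Lemma 4. Consider the pairs $(A,s)$ such that $A$ is realized and $v_s\in A$. The *cost* of such a pair is the least number of foreign transitions in an accepting run from state $s$ and a world of type $A$. List the pairs by nondecreasing cost.

Cutting accepting runs at their first foreign transition shows that $\Theta^{G_n}$ holds everywhere. For a run attaining the cost of $(A_j,s_j)$, the pair reached after the cut, if any, has smaller cost. So the first world of this run satisfies $\mathrm{exit}_{s_j}^{G_{j-1}}$.

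**(II) → (I).** Take models of the $n+1$ formulas, generated along $a$ by worlds $w_0,\dots,w_n$ at which the formulas hold. Form their disjoint union. For each foreign $b$, let $R_b$ relate two worlds iff their types are related by $\to_b$. Then (U) holds everywhere.

By induction on $j\geq1$, there is an accepting run from $(w_j,s_j)$. Indeed, the run given by $\mathrm{exit}_{s_j}^{G_{j-1}}$ either accepts or extends to some $(w_i,s_i)$ with $1\le i<j$. In the same way, $\mathrm{exit}_s^{G_n}$ now implies $\langle\mathcal A_s\rangle\top$. So (E) holds, and Lemma 4 applies. ∎

The second reduction takes $a^L$ out of all compound programs. The reason it works is that a run without shortcuts forms a ladder.

**Lemma 6.** *Every formula without foreign programs is effectively equivalent to such a formula in which $a^L$ occurs only in the modality $\langle a^L\rangle$.*

*Proof.* We treat the subformulas $\langle\alpha\rangle\psi$ from the inside out, tests included. Take an automaton for $\alpha$ with $n$ transitions labelled $a^L$. Among the runs witnessing $\langle\alpha\rangle\psi$ at a world, choose one with the fewest $a^L$-steps. It follows an $a$-path.

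Suppose that it uses one such transition repeatedly, the $i$-th time from position $x_i$ to position $y_i$ of this path. Then $y_i-x_i\notin S$. For $i<j$, the number $y_j-x_i$ is nonnegative. It is not in $L$, since otherwise the run could jump directly from $x_i$ to $y_j$. So these pairs form a ladder, and the whole run has at most $rn$ steps labelled $a^L$.

List the possible sequences of such steps. This writes $\langle\alpha\rangle\psi$ as a finite disjunction of formulas

$$\langle\alpha_0\rangle\langle a^L\rangle\langle\alpha_1\rangle\cdots\langle a^L\rangle\langle\alpha_j\rangle\psi,$$

where each $\alpha_i$ is built from $a$ and the tests of $\alpha$. ∎

From now on, $\phi$ has this form. We apply Section 4.1 to it, except that the subformulas $\langle a^L\rangle\psi_1,\dots,\langle a^L\rangle\psi_m$ receive no automaton. Writing $p_i=v_{\psi_i}$ and $q_i=v_{\langle a^L\rangle\psi_i}$, we impose instead

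- **(L)** $q_i\leftrightarrow\langle a^L\rangle p_i$ for $1\le i\le m$.

Lemma 4 holds with (L) added, by the same proof. The letters of $\mathcal A$ are now $a$ and tests of variables. Let $Q$ be the set of types that satisfy the clauses of (U) not involving $a$. These clauses are propositional.

### 4.3 Propagating the States of $a^L$

We record the states of the infinite automaton for $[a^L]\neg p_i$ by their starting times. At time $t$, an element $x\le t$ of the set $H_i$ below stands for the state $t-x$. The propagation clause then becomes an inclusion of sets, and the clause for final states becomes condition (b).

**Definition 3.** A *node* is a triple $(A,t,\bar H)$, where $A\in Q$, $t\in\mathbb N$, and $\bar H=(H_1,\dots,H_m)$ is a tuple of closed sets, such that for all $i$:

- **(a)** $q_i\in A$ iff $t\notin H_i$;
- **(b)** if $p_i\in A$, then $H_i\subseteq H(\{t\})$.

We call $t$ the *level* of the node. There is an edge from $(A,t,\bar H)$ to $(A',t+1,\bar H')$ iff $A\to_aA'$ and $H_i\subseteq H'_i$ for all $i$.

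A set $Z$ of nodes is viewed as a model, with the induced edges as $R_a$ and the types as valuation. It always satisfies (U). For $u=(A,t,\bar H)\in Z$, let $D_i^Z(u)$ be the set of levels of the $p_i$-nodes reachable from $u$ within $Z$, in zero or more steps. By (b) and the definition of edges,

$$H_i\subseteq H(D^Z_i(u)).\tag{3}$$

We call $Z$ *good* if it satisfies (E) and equality holds in (3) for all $u\in Z$ and all $i$. Enlarging $Z$ preserves runs and can only shrink the right side of (3). Hence unions of good sets are good, and there is a largest good set $Z^*$.

**Lemma 7.** *$\phi$ is satisfiable iff $Z^*$ has a node whose type contains $v_\phi$.*

*Proof.* Let $u=(A,t,\bar H)\in Z^*$. All elements of $D_i^{Z^*}(u)$ are at least $t$. Hence $\langle a^L\rangle p_i$ holds at $u$ iff $t\notin H(D_i^{Z^*}(u))=H_i$. By (a), this is equivalent to $q_i\in A$. So $Z^*$ satisfies (U), (E) and (L), which gives one direction.

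Conversely, take a model that satisfies these conditions everywhere and $v_\phi$ somewhere. For a world $w$ and $t\in\mathbb N$, put

$$D_i(w,t)=\{t+n: w\models\langle a^n\rangle p_i\}.$$

Let $\nu(w,t)$ consist of the type of $w$, the level $t$, and the sets $H(D_i(w,t))$. It satisfies (a) by (L). It satisfies (b) because $t\in D_i(w,t)$ when $w\models p_i$.

If $(w,w')\in R_a$, then $D_i(w',t+1)\subseteq D_i(w,t)$, so there is an edge from $\nu(w,t)$ to $\nu(w',t+1)$. Therefore paths and runs carry over to the image $Z$ of $\nu$. It follows that $Z$ satisfies (E) and that $D^Z_i(\nu(w,t))\supseteq D_i(w,t)$. The latter gives equality in (3). So $Z$ is good, and $Z\subseteq Z^*$. ∎

### 4.4 Computing the Largest Good Set

By Lemma 1(II), a closed set $H(Y)$ can be coded by an $r$-tuple that lists the numbers $y+1$ for $y\in Y$, padded with zeros. Membership, inclusion and equality are first-order definable from $S$ and addition. We use the lexicographically least code of each closed set. The set of nodes and the edge relation are then automatic.

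We compute $Z^*$ by elimination. Since the graph is infinite, the main point is termination. We arrange that every unsuccessful round deletes an infinite path from a part of the graph that has bounded width.

**Lemma 8.** *$Z^*$ is effectively automatic.*

*Proof.* The *height* of a node $(A,t,\bar H)$ is the largest number of steps in a strictly increasing chain starting at $\bar H$, for the componentwise order on tuples of closed sets. By Lemma 1(I) it is at most $mr$, and so it is first-order definable. A *strip* is the set of all nodes with a given $\bar H$. It has at most $|Q|$ nodes on each level. Every edge either stays in its strip or lowers the height.

We proceed by induction on the height $h$. Suppose that we have an automaton for the set $Z^<$ of nodes of $Z^*$ of height less than $h$. A subset of a good set that is closed under successors in that set is again good. Hence $Z^<$ is good. For the same reason, if $B$ is the strip of a tuple $\bar H$ of height $h$, then $Z^*\cap B$ is the largest $X\subseteq B$ such that $X\cup Z^<$ is good.

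*Conditions on a strip.* For $u=(A,t,\bar H)\in B$, let $F_i(u)$ be the intersection of the following sets, the empty intersection being $\mathbb N$:

- the sets $H'_i$ of all successors $(A',t+1,\bar H')$ of $u$ in $Z^<$;
- the set $H(\{t\})$, if $p_i\in A$.

We have $F_i(u)\supseteq H_i$. For $u\in X\subseteq B$, put

$$J_i^X(u)=\bigcap\{F_i(u'):u'\text{ is reachable from }u\text{ within }X\}.$$

Since $Z^<$ is good and no edge leads from it back to $B$, we have $J^X_i(u)=H(D_i^{X\cup Z^<}(u))$. Consequently $X\cup Z^<$ is good iff the following two conditions hold.

- **(C1)** Whenever $v_s$ holds at $u\in X$, some run from $(u,s)$ within $X$ either accepts, or extends by one transition to a pair $(u',s')$ such that $u'\in Z^<$ and $v_{s'}$ holds at $u'$.
- **(C2)** $J^X_i(u)=H_i$ for all $u\in X$ and all $i$.

Here (C1) expresses (E), because in $Z^<$ the variable $v_{s'}$ is equivalent to $\langle\mathcal A_{s'}\rangle\top$.

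Call $u$ *settled* if $F_i(u)=H_i$ for all $i$. Under (C2), a node of $X$ without a successor in $X$ is settled. So (C2) implies

- **(C3)** From every $u\in X$ there is a path within $X$ that is infinite or ends in a settled node.

*Elimination.* Conditions (C1) and (C3) are preserved by unions. Let $\mathrm{core}(Y)$ be the largest subset of $Y$ that satisfies both. Define

$$X_0=\mathrm{core}(B),\qquad X_{n+1}=\mathrm{core}\big(\{u\in X_n:J_i^{X_n}(u)=H_i\text{ for all }i\}\big).$$

The set $X=Z^*\cap B$ is contained in every $X_n$. Indeed, it satisfies (C1) and (C3), and $X\subseteq X_n$ implies $H_i\subseteq J_i^{X_n}(u)\subseteq J_i^X(u)=H_i$ for $u\in X$. Therefore, once some $X_n$ satisfies (C2), it equals $Z^*\cap B$ and the sequence stays constant.

Suppose that $X_n$ violates (C2) at $u$ and $i$. Every $u'$ reachable from $u$ within $X_n$ satisfies

$$F_i(u')\supseteq J_i^{X_n}(u')\supseteq J_i^{X_n}(u)\supsetneq H_i.$$

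So none of these nodes is settled, and none belongs to $X_{n+1}$. By (C3), the set $X_n\setminus X_{n+1}$ contains an infinite path.

An infinite path meets every sufficiently large level. Thus $B$ contains at most $|Q|$ disjoint infinite paths, and at most $|Q|$ rounds can fail. We conclude that $X_{|Q|}=Z^*\cap B$.

*Effectiveness.* We carry out these rounds for all strips of height $h$ at once. The following are first-order definable from the automatic relations already available:

- the relation $x\in F_i(u)$;
- the property that $u$ is settled;
- for each state $s$, the property that $u$ has a successor in $Z^<$ satisfying $v_s$.

Let $Y$ be an automatic set of nodes of height $h$. Let the letter $w_{\bar H}(t)$ record, for each $A\in Q$, whether $(A,t,\bar H)$ is in $Y$ and which of the properties in the last two items it has. This is an automatic family of $\omega$-words.

Edges within a strip join consecutive levels and depend only on types. A subset of the strip is a $|Q|$-tuple of sets of positions. Hence reachability within $Y$, conditions (C1) and (C3), and membership in $\mathrm{core}(Y)$ are expressed on $w_{\bar H}$ by MSO formulas that do not depend on $\bar H$. By Lemma 2, reachability and the core, taken in each strip, are automatic with $\bar H$ as a parameter. The condition $J_i^Y(u)=H_i$ is first-order definable from reachability and the relation $x\in F_i(u)$.

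So each round effectively produces an automatic set. After $|Q|$ rounds we have the nodes of $Z^*$ of height $h$, which completes the induction. ∎

**Theorem 3.**

**(I)** *If $L$ is $k$-automatic and has bounded ladders, then PDL($L$) is decidable.*

**(II)** *For every $k\ge2$ and $L=\mathbb N\setminus\{k^n:n\ge0\}$, the program $a^L$ is nonregular and PDL($L$) is decidable.*

*Proof.* By Lemmas 5–8, satisfiability reduces to finitely many emptiness tests for finite automata. This proves (I). The set in (II) is $k$-automatic and not ultimately periodic, and it has bounded ladders by Example 2. ∎

## 5 Concluding Remarks

The squares and the cubes both make PDL $\Pi^1_1$-complete. Exponential growth plays no role in undecidability, since unbounded gaps already suffice. At the same time, regularity is not the boundary of decidability for one-letter programs. Decidability is not even preserved by complementing the program, as the powers of two show.

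Neither hypothesis of Theorem 3(I) can be dropped. The powers of two are automatic, and they give an undecidable logic. If $S$ is a nonrecursive set of powers of two, then $L$ has bounded ladders, but PDL($L$) is undecidable because $\langle a^n\rangle p\to\langle a^L\rangle p$ is valid iff $n\in L$.

Our results do not classify all sets with bounded gaps. We leave the following questions open.

1. Is PDL($L$) decidable when $L$ is the set of nonsquares?
2. Is it decidable when the characteristic sequence of $L$ is the Thue–Morse word or the Fibonacci word?
3. What is its complexity for the complement of the powers of two? Our procedure gives no elementary bound.
4. Do long gaps alone imply $\Pi^1_1$-hardness?
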